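\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem,hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rec}[thm]{Recall}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}
\setenumerate{label=(\roman*)}

\newcommand{\F}{\mathbb{F}}
\newcommand{\To}{\Rightarrow}
\DeclareMathOperator{\tr}{tr}

\title{The unpointed Whitehead theorem in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P10; Secondary 18N10, 20F36, 55Q05, 55S35}

\begin{document}

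\begin{abstract}
We determine how much of Whitehead's theorem survives for finite-dimensional CW complexes without base points. No set of spaces detects the homotopy equivalences between arbitrary complexes by means of free homotopy classes. We show that a single countable complex does so as soon as the source or the target is finite-dimensional. Finite complexes suffice in dimension at most two, and in any finite dimension if the fundamental group has torsion at only finitely many primes. Both conditions are sharp: we construct a self-map of a locally finite three-dimensional complex that is homotopic to the identity on every finite subcomplex but is not a homotopy equivalence.

We also answer a question of Dydak by exhibiting a right-angled Artin group that carries the universal obstruction to inverting such a self-map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

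Homotopy groups detect homotopy equivalences between connected CW complexes, as J.~H.~C.~Whitehead proved in \cite{Whitehead}. In categorical terms, the spheres jointly reflect isomorphisms in the homotopy category of pointed connected complexes. The base points are essential here. Writing $[L,X]$ for the set of free homotopy classes, a map $X\to Y$ may induce bijections $[L,X]\to[L,Y]$ for all finite complexes $L$ and still fail to be a homotopy equivalence. The standard example is the self-map of the classifying space of the group of finitely supported permutations of $\mathbb N$ induced by the shift. This endomorphism agrees with an inner automorphism on each finite subset, but it is not surjective.

It is natural to ask what remains of Whitehead's theorem in the unpointed homotopy category. Positive results under hypotheses on the fundamental groups were obtained by Takao Matumoto, Norihiko Minami, and Masahiro Sugawara \cite{MMS} and by Carles Casacuberta and Jos\'e Rodr\'iguez \cite{CR}. In the other direction, Alex Heller \cite{Heller} asserted that no set of spaces detects all homotopy equivalences. Kevin Arlin and Daniel Christensen \cite{AC} found a gap in his argument and proved the assertion using larger symmetric groups. They also showed that the spheres do suffice if sets of homotopy classes are replaced by the hom-groupoids of the homotopy 2-category.

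These counterexamples are classifying spaces of groups with torsion, and so have infinite dimension. The only result we know that exploits a bound on the dimension is due to Jerzy Dydak. Call a map $f\colon K\to K$ a \emph{weak identity} if $fg$ is freely homotopic to $g$ whenever $g$ is a map from a finite complex to $K$. Dydak proves that a weak identity of a complex of dimension at most one is a homotopy equivalence \cite[Corollary 5.6]{Dydak}. He then asks whether, in general, there is a universal group measuring the obstruction for a weak identity to be a homotopy equivalence \cite[Question 5.7]{Dydak}.

Our aim is to settle the finite-dimensional case and to answer Dydak's question. We prove that the theorem of Arlin and Christensen has no finite-dimensional analogue: there is one countable complex $T$ such that a map $X\to Y$, with either $X$ or $Y$ finite-dimensional, is a homotopy equivalence if and only if $[T,X]\to[T,Y]$ is a bijection. No restriction is placed on the cardinalities or the fundamental groups. For finite test complexes the answer depends on the dimension. They detect the homotopy equivalences between complexes of dimension at most $d$ if and only if $d\leq2$. In higher finite dimensions they fail only in the presence of torsion at infinitely many primes, and any infinite set of primes supports a three-dimensional counterexample. In dimension four, they can even fail to distinguish a complex with countable fundamental group from one with uncountable fundamental group.

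Although these statements concern the homotopy category, the proofs take place in the homotopy 2-category. A homotopy class of maps forgets the automorphisms of the maps that represent it. We show that if a map passes all of the tests without being an equivalence, then each test map has a large group of automorphisms. By the interchange law, the automorphisms found at successive stages commute with one another, and commuting automorphisms can be detected cohomologically.

\subsection{A comparison with homotopy idempotents}

There is a well-known precedent for these results. Dydak and Minc, and independently Peter Freyd and Heller, discovered that unpointed homotopy idempotents need not split and that Thompson's group $F$ carries the universal obstruction; see \cite{FH,Dydak}. Harold Hastings and Heller \cite{HH} then proved that homotopy idempotents on finite-dimensional complexes do split, by mapping tori of unbounded dimension into a putative counterexample. Our positive results adapt their argument, with products of figure eights in place of tori.

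One might therefore expect every weak identity of a finite-dimensional complex to be invertible. The reason this is false is that an unsplit idempotent forces $F$ to embed in the fundamental group, whereas the obstruction attached to a weak identity survives in quotients of the universal group. It survives, in particular, in a locally finite quotient whose generators have distinct prime orders. In this quotient no single prime sees enough commuting elements to raise the dimension.

\subsection{Outline}

In section \ref{sec:background}, we fix our conventions for the homotopy 2-category of spaces and review Jiang groups, which record the motion of a base point under the automorphisms of a map.

In section \ref{sec:detect}, we prove the positive results. We show first that the Jiang groups of any counterexample are infinite and non-abelian, and then that many commuting non-abelian subgroups of the same kind force the dimension to be large. Together these give the countable test complex of Theorem \ref{thm:countable}, and the results for finite test complexes in Theorems \ref{thm:primes} and \ref{thm:two}.

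In section \ref{sec:example}, we construct the three-dimensional weak identity of Theorem \ref{thm:three}. Its domain is a telescope of presentation complexes of finite soluble groups. Iterating this map transfinitely produces the inequivalent complexes of Theorem \ref{thm:four}.

We conclude in section \ref{sec:universal} with Dydak's question, which is answered by Theorem \ref{thm:universal} in all dimensions, finite or not.

\section{Background on free homotopy classes}\label{sec:background}

We begin with some conventions and a few elementary facts.

\subsection{The homotopy 2-category of spaces}

\begin{ntn}[spaces and paths]
All spaces are CW complexes, and all products carry the CW topology. Maps and homotopies need not preserve base points unless they are said to be \emph{based}. The base point of a pointed complex is a vertex, denoted by $*$. We compose homotopy classes of paths in functional order, so that $st$ traverses $t$ first.
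\end{ntn}

\begin{rec}[2-cells and their tracks]
A \emph{2-cell} $\theta\colon a\To b$ between maps $a,b\colon L\to Y$ is a homotopy from $a$ to $b$, taken up to homotopy relative to its ends. The maps $L\to Y$ and the 2-cells between them form a groupoid $\Pi(L,Y)$, whose set of isomorphism classes is $[L,Y]$. These are the hom-groupoids of the \emph{homotopy 2-category} of spaces.

If $L$ is pointed, then whiskering $\theta$ with the base point gives a class of paths $\tr\theta$ from $a(*)$ to $b(*)$, called the \emph{track} of $\theta$. Tracks respect composition, and for each $\lambda\in\pi_1(L,*)$ we have
\begin{equation}\label{eq:track}
b_*(\lambda)=(\tr\theta)\,a_*(\lambda)\,(\tr\theta)^{-1}.
\end{equation}
\end{rec}

\begin{rec}[extending 2-cells]\label{rec:extend}
If $L$ is a subcomplex of $L'$, then the restriction functor $\Pi(L',Y)\to\Pi(L,Y)$ is an isofibration. That is, given $b\colon L'\to Y$ and a 2-cell $\theta\colon b|_L\To a$, there exist a map $b'$ with $b'|_L=a$ and a 2-cell $b\To b'$ that restricts to $\theta$. This is the homotopy extension property; for its 2-categorical formulation see \cite[\S3.4]{RV}.
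\end{rec}

\begin{defn}[finitary equivalences]
A map $f\colon X\to Y$ is an \emph{$L$-bijection} if $f_*\colon[L,X]\to[L,Y]$ is a bijection. It is a \emph{finitary equivalence} if it is an $L$-bijection for every finite complex $L$. A self-map is a \emph{weak identity} if it induces the identity function on $[L,X]$ for every finite complex $L$.
\end{defn}

The last term is borrowed from the pointed theory \cite{Roitberg}. Every weak identity is a finitary equivalence.

\begin{obs}[retracts and components]\label{obs:retracts}
A retract of a bijection is a bijection, so an $L$-bijection is an $L'$-bijection for every retract $L'$ of $L$. If $L$ is connected, then taking $L'$ to be a point shows that an $L$-bijection is bijective on path components. It then restricts to an $L$-bijection between each pair of corresponding components. For this reason we may assume, in proving that such a map is a homotopy equivalence, that its source and target are connected.
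\end{obs}

The only thing that can go wrong is surjectivity on the fundamental group.

\begin{lem}\label{lem:reduction}
Let $f\colon X\to Y$ be a map of connected complexes that is an $S^n$-bijection for all $n\geq1$. Then $f$ is injective on $\pi_n$ for all $n\geq1$, and it is a homotopy equivalence if and only if it is surjective on $\pi_1$.
\end{lem}
\begin{proof}
If $f_*\alpha$ is trivial, then $\alpha$ is freely homotopic to a constant map, so $\alpha$ is trivial. Any $\beta\in\pi_nY$ is freely homotopic to some $f_*\alpha$, which means that $\beta=g\cdot f_*\alpha$ for some $g\in\pi_1Y$. If $g=f_*h$, then $\beta=f_*(h\cdot\alpha)$. Thus surjectivity on $\pi_1$ implies that $f$ is an isomorphism on all homotopy groups, and Whitehead's theorem applies.
\end{proof}

\subsection{Jiang groups}

The following groups are familiar from fixed point theory \cite{Gottlieb,Jiang}.

\begin{defn}[Jiang groups]
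Let $L$ be a pointed complex. The \emph{Jiang group} of a map $b\colon L\to Y$ is the subgroup $J(b)\subseteq\pi_1(Y,b(*))$ consisting of the tracks of the 2-cells $b\To b$.
\end{defn}

\begin{lem}\label{lem:jiang}
Let $b\colon L\to Y$ be a map from a pointed complex.
\begin{enumerate}
\item The group $J(b)$ centralises $b_*\pi_1L$. If $L=S^n$, then it fixes the class of $b$ in $\pi_nY$.
\item If $k\colon L'\to L$ is based, then $J(b)\subseteq J(bk)$. If $g\colon Y\to Y'$ is any map, then $g_*J(b)\subseteq J(gb)$.
\item If there is a 2-cell $a\To b$ with track $t$, then $J(b)=tJ(a)t^{-1}$.
\item Let $R$ be a wedge of $r$ circles. Elements $c_1,\ldots,c_r\in\pi_1(Y,b(*))$ lie in $J(b)$ if and only if $b$ extends to a map $L\times R\to Y$ whose restrictions to the circles of $\{*\}\times R$ represent $c_1,\ldots,c_r$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{eq:track} and the definition of the action of $\pi_1$ on $\pi_n$. Part (ii) follows by whiskering, and part (iii) by conjugating in the groupoid $\Pi(L,Y)$. For (iv), a homotopy from $b$ to itself is an extension of $b$ over $L\times S^1$, and $r$ such extensions may be glued along $L\times\{*\}$.
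\end{proof}

\section{Detecting equivalences in finite dimensions}\label{sec:detect}

In this section, we prove that free homotopy classes detect equivalences between finite-dimensional complexes. The strategy is to show that a counterexample would receive essential maps from products of arbitrarily many figure eights.

\subsection{The Jiang groups of a counterexample}

Surjectivity on free homotopy classes of loops says that each element of $\pi_1Y$ is conjugate into the image of $\pi_1X$. By testing with a wedge, we can control the conjugating element.

\begin{lem}\label{lem:conjugate}
Let $L$ be a pointed complex, let $f\colon X\to Y$ be an $(L\vee S^1)$-bijection, and let $a\colon L\to X$ be any map. Write $x=a(*)$, $G=\pi_1(Y,fx)$, and $H=f_*\pi_1(X,x)$. Then
\[ G=\bigcup_{c\in J(fa)}cHc^{-1}.\]
\end{lem}
\begin{proof}
Let $\ell$ be a loop representing $g\in G$. Since $f_*$ is surjective on $[L\vee S^1,-]$, there are a map $(a',\ell')\colon L\vee S^1\to X$ and a 2-cell $\theta\colon(fa',f\ell')\To(fa,\ell)$. Writing $t$ for its track, \eqref{eq:track} gives $g=t\,f_*[\ell']\,t^{-1}$.

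The restriction $\theta|_L$ shows that $fa'$ is homotopic to $fa$. Since $L$ is a retract of $L\vee S^1$, the map $f_*$ is injective on $[L,-]$, so there is a 2-cell $\kappa\colon a\To a'$. Write $s$ for its track. The composite $\theta|_L\cdot f\kappa$ is an automorphism of $fa$, so its track $c=t\,f(s)$ lies in $J(fa)$. Finally $h=f_*(s^{-1}[\ell']s)$ lies in $H$, and $g=chc^{-1}$.
\end{proof}

\begin{prop}\label{prop:large}
Let $L$ be a pointed complex, and let $f\colon X\to Y$ be an $(L\vee S^1)$-bijection between connected complexes that is not surjective on $\pi_1$. Then for every map $b\colon L\to Y$, the group $J(b)$ is infinite and non-abelian.
\end{prop}
\begin{proof}
The map $b$ is homotopic to $fa$ for some $a\colon L\to X$, so by Lemma \ref{lem:jiang}(iii) it suffices to consider $J=J(fa)$. We use the notation of Lemma \ref{lem:conjugate}. If $j\in J$ is written as $chc^{-1}$ with $c\in J$ and $h\in H$, then $h\in J\cap H$. Thus $J$ is the union of the conjugates of its subgroup $J\cap H$.

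A group that is abelian or finite is not the union of the conjugates of a proper subgroup. So in either of these cases $J\subseteq H$, and Lemma \ref{lem:conjugate} then gives $G=H$, contrary to hypothesis.
\end{proof}

\subsection{A lower bound on the dimension}

\begin{ntn}[blocks]
Let $E=S^1\vee S^1$ denote the figure eight. The \emph{blocks} of a map $w\colon E^N\to Z$ are the images $A_1,\ldots,A_N\subseteq\pi_1(Z,w(*))$ of the fundamental groups of the $N$ factors. Distinct blocks commute elementwise. We write $\bar A$ for the quotient of a group $A$ by its centre.
\end{ntn}

\begin{defn}[$p$-essential groups]
Let $p$ be a prime. A group $A$ is \emph{$p$-essential} if $\bar A$ is infinite or has order divisible by $p$.
\end{defn}

\begin{lem}\label{lem:essential}
Every non-abelian group $A$ is $p$-essential for some prime $p$. If $\bar A$ is finite, then $p$ may be chosen to be the order of an element of $A$.
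\end{lem}
\begin{proof}
If $\bar A$ is infinite, any prime will do. Suppose that $\bar A$ has finite order $m$. By a theorem of Schur, the transfer from $A$ to its centre is the function $a\mapsto a^m$ \cite[10.1.3]{Robinson}. This is a homomorphism to an abelian group, so a non-trivial commutator in $A$ has order dividing $m$. Take $p$ to be a prime factor of that order.
\end{proof}

The next result replaces the torus argument of Hastings and Heller \cite{HH}. The cohomology classes in its proof are mod $p$ versions of those used by Berstein \cite{Berstein}.

\begin{prop}\label{prop:dimension}
Let $Z$ be a connected complex and let $p$ be a prime. If there is a map $w\colon E^N\to Z$ all of whose blocks are $p$-essential, then $Z$ has dimension at least $N$.
\end{prop}
\begin{proof}
Let $A=A_1\cdots A_N$ be the image of $w_*$, and lift $w$ to the covering space $Z_A$ with fundamental group $A$. If $a_1\cdots a_N=1$ with $a_i\in A_i$, then each $a_i$ is a product of elements of the other blocks and is therefore central in $A_i$. It follows that there are homomorphisms $A\to\bar A_i$ which restrict to the quotient map on $A_i$ and are trivial on the other blocks.

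Through these homomorphisms, the augmentation sequences
\[0\to I_i\to\F_p[\bar A_i]\to\F_p\to0\]
become exact sequences of local systems on $Z_A$. Let $\beta_i\in H^1(Z_A;I_i)$ be the image of $1\in H^0(Z_A;\F_p)$ under the connecting homomorphism. Its pullback to $E^N$ comes from a class $\beta_i'\in H^1(E;I_i)$ on the $i$th factor, defined in the same way.

The class $\beta_i'$ vanishes if and only if $\F_p[\bar A_i]$ contains an element of augmentation $1$ that is invariant under $\pi_1E$. Now $\pi_1E$ acts by left translation through a surjection onto $\bar A_i$. If $\bar A_i$ is infinite, the only invariant element is zero. If $\bar A_i$ is finite, the invariant elements are multiples of the sum of all group elements, whose augmentation $|\bar A_i|$ is zero in $\F_p$. Thus $\beta_i'\neq0$.

As $E$ is a finite complex, the cellular cochain complex of $E^N$ with coefficients in $I_1\otimes\cdots\otimes I_N$ is the tensor product over $\F_p$ of the cochain complexes of the factors. By the K\"unneth theorem, $\beta_1'\times\cdots\times\beta_N'\neq0$. This class is the pullback of the cup product
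\[\beta_1\cup\cdots\cup\beta_N\in H^N(Z_A;I_1\otimes\cdots\otimes I_N),\]
which is therefore non-zero. Hence $Z_A$, and so also $Z$, has dimension at least $N$.
\end{proof}

\begin{obs}[lifting blocks]\label{obs:lifting}
If $f\colon X\to Y$ is an $E^N$-bijection, then any $w\colon E^N\to Y$ is homotopic to $fw'$ for some $w'\colon E^N\to X$. By \eqref{eq:track}, each block of $w'$ surjects onto the corresponding block of $w$. A surjection of groups induces a surjection of their quotients by the centre. So if a block of $w$ is non-abelian, or $p$-essential, then the same is true of the corresponding block of $w'$.
\end{obs}

\subsection{A countable test complex}

\begin{defn}[the test complex]
For a countable ordinal $\alpha$, let $W_\alpha$ be the weak product of copies of $E$ indexed by $\alpha$. Its points are the families with all but finitely many coordinates at the base point, and it is the union of the finite subproducts, with the CW topology. We have $W_{\alpha+1}=W_\alpha\times E$, and $W_\lambda=\bigcup_{\alpha<\lambda}W_\alpha$ when $\lambda$ is a limit ordinal. Define
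\[T=W_\omega\vee\bigvee_{n\geq1}S^n.\]
This is a countable connected complex. Each $W_\alpha$ is isomorphic either to $W_\omega$ or to a finite power of $E$. Hence $W_\alpha\vee S^1$ is a retract of $T$, as is every $S^n$ with $n\geq1$.
\end{defn}

\begin{thm}\label{thm:countable}
Let $f\colon X\to Y$ be a map of CW complexes, at least one of which is finite-dimensional. Then $f$ is a homotopy equivalence if and only if $f_*\colon[T,X]\to[T,Y]$ is a bijection.
\end{thm}
\begin{proof}
Suppose that $f$ is a $T$-bijection but not a homotopy equivalence. By Observation \ref{obs:retracts} we may assume that $X$ and $Y$ are connected, and then by Lemma \ref{lem:reduction} the map $f$ is not surjective on $\pi_1$.

We define compatible maps $b_\alpha\colon W_\alpha\to Y$ for all countable ordinals $\alpha$, starting from an arbitrary point $b_0$ and taking unions at limit ordinals. Given $b_\alpha$, Proposition \ref{prop:large} supplies two elements of $J(b_\alpha)$ that do not commute. By Lemma \ref{lem:jiang}(iv), they determine an extension $b_{\alpha+1}\colon W_\alpha\times E\to Y$ for which the image $A_\alpha$ of the fundamental group of the last factor is non-abelian.

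By Lemma \ref{lem:essential}, each $A_\alpha$ is $p_\alpha$-essential for some prime $p_\alpha$. There are uncountably many ordinals $\alpha$ and countably many primes, so some prime $p$ occurs infinitely often. For any $N$, choose $\alpha_1<\cdots<\alpha_N$ with $p_{\alpha_i}=p$, and restrict $b_{\alpha_N+1}$ to the product of these $N$ factors. The result is a map $E^N\to Y$ with $p$-essential blocks. By Observation \ref{obs:lifting} there is also such a map $E^N\to X$. Proposition \ref{prop:dimension} now shows that neither $X$ nor $Y$ is finite-dimensional. The converse implication is immediate.
\end{proof}

\subsection{Finite test complexes}

If only finite test complexes are available, the recursion just described stops at $\omega$, and we need another reason for some prime to recur.

\begin{thm}\label{thm:primes}
Let $f\colon X\to Y$ be a finitary equivalence, and let $Z$ be either $X$ or $Y$. Suppose that $Z$ is finite-dimensional and that, for each component of $Z$, only finitely many primes occur as orders of elements of the fundamental group. Then $f$ is a homotopy equivalence.
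\end{thm}
\begin{proof}
As before, we may assume that $X$ and $Y$ are connected and suppose that $f$ is not surjective on $\pi_1$. Applying Proposition \ref{prop:large} and Lemma \ref{lem:jiang}(iv) to $L=E^0,E^1,E^2,\ldots$ in turn, we obtain for each $N$ a map $E^N\to Y$ with non-abelian blocks. By Observation \ref{obs:lifting}, there is such a map $w\colon E^N\to Z$.

Let $d$ be the dimension of $Z$, and let $P$ be a non-empty finite set of primes containing those that occur as orders of elements of $\pi_1Z$. By Lemma \ref{lem:essential}, each block of $w$ is $p$-essential for some $p\in P$. If $N>d\,|P|$, then some $d+1$ blocks are $p$-essential for the same $p$. Restricting $w$ to those factors contradicts Proposition \ref{prop:dimension}.
\end{proof}

In dimension two, no hypothesis on the fundamental group is needed.

\begin{thm}\label{thm:two}
A finitary equivalence $f\colon X\to Y$ is a homotopy equivalence if either $X$ or $Y$ has dimension at most two.
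\end{thm}
\begin{proof}
Assume again that $X$ and $Y$ are connected and that $f$ is not surjective on $\pi_1$. Let $Z$ be one of the two complexes, of dimension at most two. We claim that $J(z)$ is infinite for every map $z\colon S^2\to Z$.

For $Z=Y$ this is Proposition \ref{prop:large}. For $Z=X$, that proposition allows us to choose $r$ distinct elements of $J(fz)$, for any $r$. These define an extension $S^2\times R\to Y$ of $fz$, where $R$ is a wedge of $r$ circles. This extension is homotopic to $fz'$ for some $z'\colon S^2\times R\to X$. The circles of $R$ represent elements of $J(z'|_{S^2})$, which are distinct because their images under $f_*$ are distinct. Since $f$ is an $S^2$-bijection, $z'|_{S^2}$ is homotopic to $z$. Hence $J(z)$ has at least $r$ elements, proving the claim.

By Lemma \ref{lem:jiang}(i), every element of $\pi_2Z$ now has infinite stabiliser in $\pi_1Z$. But $\pi_2Z\cong H_2(\widetilde Z)$ is a submodule of the module of cellular 2-chains of the universal cover $\widetilde Z$. A non-zero chain has finite support and $\pi_1Z$ permutes the cells freely, so its stabiliser is finite. Thus $\pi_2Z=0$, and $\widetilde Z$ is contractible. The fundamental group of a finite-dimensional aspherical complex is torsion-free. Theorem \ref{thm:primes} therefore shows that $f$ is a homotopy equivalence, a contradiction.
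\end{proof}

\begin{rmk}[spaces of finite category]
The proof of Proposition \ref{prop:dimension} produces a non-zero cup product of $N$ classes of positive degree on a covering space of $Z$. Such a product forces the normalised Lusternik--Schnirelmann category of the covering space, and hence that of $Z$, to be at least $N$. Consequently, Theorems \ref{thm:countable} and \ref{thm:primes} remain true for connected complexes when ``finite-dimensional'' is replaced by ``of finite Lusternik--Schnirelmann category''.
\end{rmk}

\section{A three-dimensional weak identity}\label{sec:example}

In this section, we show that Theorems \ref{thm:primes} and \ref{thm:two} cannot be improved. We first explain how to assemble a weak identity from a sequence of 2-cells, and then supply the groups and complexes to which this construction will be applied.

\subsection{Assembling weak identities}

\begin{lem}\label{lem:assemble}
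Let $K$ be the union of a sequence of connected subcomplexes $\{*\}=K_0\subseteq K_1\subseteq\cdots$, with inclusions $i_n\colon K_n\to K$, and suppose given elements $\gamma_n\in J(i_n)$ for $n\geq0$. Then there is a based map $f\colon K\to K$ such that $fi_n$ is homotopic to $i_n$ for every $n$, and
\[f_*(g)=(\gamma_0\cdots\gamma_{n-1})\,g\,(\gamma_0\cdots\gamma_{n-1})^{-1}\]
for every $g$ in the image of $\pi_1K_n$. In particular, $f$ is a weak identity.
\end{lem}
\begin{proof}
Choose 2-cells $\Gamma_n\colon i_n\To i_n$ with tracks $\gamma_n$. We construct compatible maps $f_n\colon K_n\to K$ and 2-cells $\theta_n\colon i_n\To f_n$, starting from $f_0=i_0$ and the identity 2-cell. Given $\theta_n$, apply \ref{rec:extend} to the 2-cell $\theta_n\cdot\Gamma_n\colon i_{n+1}|_{K_n}\To f_n$. This gives an extension $f_{n+1}$ of $f_n$ and a 2-cell $\theta_{n+1}\colon i_{n+1}\To f_{n+1}$ that restricts to $\theta_n\cdot\Gamma_n$.

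Let $f$ be the union of the $f_n$. The track of $\theta_n$ is $\gamma_0\cdots\gamma_{n-1}$, so the formula for $f_*$ follows from \eqref{eq:track}. Any map from a finite complex to $K$ factors through some $K_n$, so $f$ is a weak identity.
\end{proof}

\subsection{A sequence of finite groups}

\begin{defn}[iterated wreath products]\label{defn:groups}
Fix a sequence $p_0,p_1,\ldots$ of distinct primes. Starting from $G_0=G_1=1$, define finite groups $G_0\subseteq G_1\subseteq G_2\subseteq\cdots$ by
\[V_n=\F_{p_n}[G_{n+1}/G_n],\qquad G_{n+2}=V_n\rtimes G_{n+1},\]
where $G_{n+1}$ acts on the permutation module $V_n$ by left translation. Let $\gamma_n\in V_n$ be the basis vector corresponding to the trivial coset, and let $G_\infty$ be the union of the $G_n$.

Two features of this definition will be used. The centraliser of $\gamma_n$ in $G_{n+1}$ is exactly $G_n$. Moreover, the order of $V_n$ is a power of $p_n$, while the order of $G_{n+1}$ is prime to $p_n$.
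\end{defn}

\begin{lem}\label{lem:escape}
For each $k\geq1$, the element
\[u_k=(\gamma_0\cdots\gamma_{k-1})^{-1}\,\gamma_0\,(\gamma_0\cdots\gamma_{k-1})\]
lies in $G_{k+1}$ but not in $G_k$.
\end{lem}
\begin{proof}
This holds for $u_1=\gamma_0$. If it holds for $u_k$, then $u_k$ does not centralise $\gamma_k$, so $\gamma_k^{-1}u_k\gamma_ku_k^{-1}$ is a non-trivial element of $V_k$. It follows that
\[u_{k+1}=\gamma_k^{-1}u_k\gamma_k=(\gamma_k^{-1}u_k\gamma_ku_k^{-1})\,u_k\]
lies in $V_k\rtimes G_{k+1}$ but not in $G_{k+1}$.
\end{proof}

\subsection{Compressing 2-cells into presentation complexes}

For each $n$, fix a pointed finite connected complex $L_n$ of dimension at most two, together with an identification $\pi_1L_n=G_n$. We take $L_0$ and $L_1$ to be points. We would like to realise $\gamma_n$ as the track of an automorphism of a map $L_n\to L_{n+2}$. Such an automorphism is defined on the three-dimensional complex $L_n\times S^1$, so there is an obstruction to its existence. The choice of groups in Definition \ref{defn:groups} makes this obstruction vanish.

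\begin{ntn}\label{ntn:P}
Given a based cellular map $j\colon L_n\to L_{n+1}$ inducing the inclusion $G_n\subseteq G_{n+1}$, let $P$ be the complex obtained by attaching $L_n\times S^1$ to $L_{n+1}$ along $j\colon L_n\times\{*\}\to L_{n+1}$. It has dimension at most three. By van Kampen's theorem,
\[\pi_1P=\langle\,G_{n+1},\,t\mid tg=gt\text{ for all }g\in G_n\,\rangle,\]
where $t$ is represented by $\{*\}\times S^1$. Since $\gamma_n$ centralises $G_n$, there is a homomorphism $\phi\colon\pi_1P\to G_{n+2}$ which is the inclusion on $G_{n+1}$ and sends $t$ to $\gamma_n$.
\end{ntn}

\begin{lem}\label{lem:vanishing}
For every $G_{n+2}$-module $M$, the homomorphism
\[\phi^*\colon H^3(G_{n+2};M)\to H^3(P;M)\]
is zero.
\end{lem}
\begin{proof}
We show that its image is annihilated by two coprime integers.

First, the presentation in \ref{ntn:P} identifies $\pi_1P$ with the semidirect product $F\rtimes G_{n+1}$, where $F$ is the free group on the $G_{n+1}$-set $G_{n+1}/G_n$ and $t$ is the generator given by the trivial coset. As $H^3(F;M)=0$, the transfer shows that $H^3(\pi_1P;M)$ is annihilated by the index $|G_{n+1}|$. The map $\phi^*$ factors through this group, so its image is annihilated by $|G_{n+1}|$.

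Second, consider the Lyndon--Hochschild--Serre spectral sequence of the normal subgroup $V_n\subseteq G_{n+2}$. The groups $H^b(V_n;M)$ with $b>0$ are annihilated by $|V_n|$. Hence the cokernel of the inflation map
\[H^3(G_{n+1};M^{V_n})\to H^3(G_{n+2};M)\]
is annihilated by $|V_n|^3$. Now the composite of $\phi$ with the quotient map $G_{n+2}\to G_{n+1}$ is the identity on $G_{n+1}$ and kills $t$. It is therefore induced by the retraction $P\to L_{n+1}$ that projects away the circle factor. It follows that the image under $\phi^*$ of an inflated class comes from $H^3(L_{n+1};M^{V_n})$, which is zero for dimension reasons. Thus the image of $\phi^*$ is also annihilated by $|V_n|^3$, which is prime to $|G_{n+1}|$.
\end{proof}

\begin{prop}\label{prop:bonding}
There are based cellular maps $j_n\colon L_n\to L_{n+1}$, inducing the inclusions $G_n\subseteq G_{n+1}$, such that $\gamma_n\in J(j_{n+1}j_n)$ for all $n\geq0$.
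\end{prop}
\begin{proof}
Let $j_0$ be the identity of the point. Suppose that $j_n$ has been defined, and form $P$ from $j=j_n$ as in \ref{ntn:P}. Attach cells of dimension at least three to $L_{n+2}$ to obtain an aspherical complex $B$, and choose a based cellular map $u\colon P\to B$ inducing $\phi$. The map $u$ carries the 2-skeleton of $P$ into $L_{n+2}$.

Let $\kappa\in H^3(B;\pi_2L_{n+2})=H^3(G_{n+2};\pi_2L_{n+2})$ be the obstruction class for extending the identity map of $L_{n+2}$ over the 3-skeleton of $B$. By naturality, the obstruction class for extending $u\colon P^{(2)}\to L_{n+2}$ over $P$ is $\phi^*\kappa$. This vanishes by Lemma \ref{lem:vanishing}. So there is a map $v\colon P\to L_{n+2}$ that agrees with $u$ on the 1-skeleton, and hence induces $\phi$. We may take $v$ to be cellular.

Define $j_{n+1}$ to be the restriction of $v$ to $L_{n+1}$. The composite $L_n\times S^1\to P\to L_{n+2}$ extends $j_{n+1}j_n$, and its restriction to $\{*\}\times S^1$ represents $\gamma_n$. We conclude by Lemma \ref{lem:jiang}(iv).
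\end{proof}

\subsection{The counterexample}

\begin{thm}\label{thm:three}
For every infinite set of primes, there exist a connected, locally finite complex $K$ of dimension three and a weak identity $f\colon K\to K$ that is not a homotopy equivalence. The group $\pi_1K$ is locally finite, and the primes dividing the orders of its elements all belong to the given set.
\end{thm}
\begin{proof}
Enumerate the set as $p_0,p_1,\ldots$, and let $K$ be the mapping telescope of the maps $j_n$ of Proposition \ref{prop:bonding}, pointed by $L_0$. This complex is connected and locally finite, and has dimension three. The base points of the $L_n$ sweep out a ray in $K$, which we use to identify the fundamental groups at these points with one another and with $G_\infty$.

Let $K_n$ be the part of the telescope from $L_0$ to $L_n$. It deformation retracts onto $L_n$, and the image of $\pi_1K_n$ is $G_n$. The inclusion $i_n\colon K_n\to K$ is homotopic to the composite
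\[K_n\longrightarrow L_n\xrightarrow{\ j_{n+1}j_n\ }L_{n+2}\longrightarrow K\]
by a homotopy whose track lies in the ray. By Proposition \ref{prop:bonding} and Lemma \ref{lem:jiang}(ii) and (iii), it follows that $\gamma_n\in J(i_n)$. Let $f$ be the weak identity provided by Lemma \ref{lem:assemble}.

Suppose that $\gamma_0=f_*(g)$ for some $g\in G_\infty$, and choose $k\geq1$ with $g\in G_k$. The formula of Lemma \ref{lem:assemble} then gives $g=u_k$, which contradicts Lemma \ref{lem:escape}. Thus $f$ is not surjective on $\pi_1$.
\end{proof}

Combining this with Theorem \ref{thm:two}, we have:

\begin{cor}
The finite complexes jointly reflect isomorphisms in the unpointed homotopy category of complexes of dimension at most $d$ if and only if $d\leq2$. Likewise, all weak identities of all complexes of dimension at most $d$ are homotopy equivalences if and only if $d\leq2$.\qed
\end{cor}

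\subsection{Finitary equivalences between inequivalent complexes}

The source and target of the map in Theorem \ref{thm:three} coincide. For countable complexes nothing better is possible, by a standard back-and-forth argument; compare the treatment of towers in \cite{EH}.

\begin{lem}\label{lem:back-and-forth}
If there is a finitary equivalence $f\colon X\to Y$ between countable complexes, then $X$ and $Y$ are homotopy equivalent.
\end{lem}
\begin{proof}
We construct increasing sequences of finite subcomplexes $X_n\subseteq X$ and $Y_n\subseteq Y$, with unions $X$ and $Y$, such that $f$ restricts to maps $f_n\colon X_n\to Y_n$. We also construct maps $g_n\colon Y_n\to X_{n+1}$ for which $g_nf_n$ and $f_{n+1}g_n$ are homotopic to the inclusions.

Given $X_n$ and $Y_n$, there is a map $g_n\colon Y_n\to X$ such that $fg_n$ is homotopic to the inclusion. Then $fg_nf_n$ is homotopic to $f|_{X_n}$, so $g_nf_n$ is homotopic to the inclusion $X_n\to X$. By compactness, we may choose $X_{n+1}$ and then $Y_{n+1}$ large enough to contain the images of all these maps and homotopies. We also require them to contain the first $n+1$ cells in fixed enumerations of the cells of $X$ and $Y$.

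The homotopy type of a mapping telescope is unchanged by passing to a subsequence or by replacing the maps with homotopic ones. Hence both $X$ and $Y$ are homotopy equivalent to the telescope of $X_0\to Y_0\to X_1\to Y_1\to\cdots$.
\end{proof}

This lemma allows us to iterate our weak identity through the countable ordinals, a device familiar from the proof of Vaught's two-cardinal theorem in model theory.

\begin{thm}\label{thm:four}
There is a finitary equivalence from a countable connected complex of dimension three to a connected complex of dimension four whose fundamental group is uncountable. In particular, these complexes are not homotopy equivalent.
\end{thm}
\begin{proof}
Let $f\colon K\to K$ be as in Theorem \ref{thm:three}, and take it to be cellular. Its mapping cylinder $M_f$ is countable and has dimension four. We construct an increasing chain of connected complexes $Y_\alpha$ of dimension at most four, for $\alpha\leq\omega_1$, starting from $Y_0=K$. Each $Y_\alpha$ with $\alpha<\omega_1$ will be countable, and each inclusion will be a finitary equivalence.

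At a limit ordinal $\lambda$, take the union. The inclusions into $Y_\lambda$ are finitary equivalences because $[L,Y_\lambda]$ is the colimit of the sets $[L,Y_\alpha]$ when $L$ is finite. Given a countable $Y_\alpha$, Lemma \ref{lem:back-and-forth} provides a cellular homotopy equivalence $e\colon K\to Y_\alpha$. Form $Y_{\alpha+1}$ by attaching $M_f$ to $Y_\alpha$ along $e$ at its source end. Then $M_f\to Y_{\alpha+1}$ is a homotopy equivalence, and the inclusion $Y_\alpha\to Y_{\alpha+1}$ is isomorphic to $f$ in the homotopy category. It is therefore a finitary equivalence that is not surjective on $\pi_1$.

By Lemma \ref{lem:reduction}, all of the inclusions are injective on $\pi_1$. Thus $\pi_1Y_{\omega_1}$ contains a strictly increasing chain of $\omega_1$ subgroups, and $K\to Y_{\omega_1}$ is the required map.
\end{proof}

By Theorem \ref{thm:two}, neither complex in such an example can have dimension two. We do not know whether both can have dimension three.

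\section{The universal obstruction}\label{sec:universal}

We have seen that a sequence of automorphisms gives rise to a weak identity. In this section, we reverse this construction and use it to answer Dydak's question. No restriction is placed on the dimension. A self-map of a connected pointed complex is freely homotopic to a based map, so we may confine our attention to based weak identities.

\subsection{A right-angled Artin group}

\begin{defn}[the universal group]
Let
\[U=\langle\,x_0,x_1,x_2,\ldots\mid x_ix_j=x_jx_i\text{ whenever }|i-j|\geq2\,\rangle.\]
Write $q_k=x_0\cdots x_{k-1}$, with $q_0=1$, and let $U_k$ be the subgroup generated by the $x_i$ with $i\leq k-2$. Since $x_l$ centralises $U_k$ for $l\geq k$, the formula
\[\sigma(u)=q_kuq_k^{-1}\qquad(u\in U_k)\]
gives a well-defined endomorphism $\sigma$ of $U$. For $k>n$, define
\[u_{n,k}=q_k^{-1}x_nq_k\in U_{k+1},\qquad w_{n,k}=u_{n,k}^{-1}\,x_k^{-1}\,u_{n,k}\,x_k=u_{n,k}^{-1}\,u_{n,k+1}.\]
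We call the commutators $w_{n,k}$ the \emph{obstruction words}.
\end{defn}

\begin{obs}[the meaning of the obstruction words]\label{obs:words}
We have $\sigma(u_{n,k})=q_{k+1}u_{n,k}q_{k+1}^{-1}$ and $x_n=q_{k+1}u_{n,k+1}q_{k+1}^{-1}$. So if a homomorphism $\rho$ defined on $U$ kills $w_{n,k}$, then $\rho(x_n)=\rho\sigma(u_{n,k})$.
\end{obs}

\begin{ex}[the universal weak identity]\label{ex:universal}
Let $BU$ be a countable aspherical complex with fundamental group $U$, and let $s\colon BU\to BU$ be a based map inducing $\sigma$. A free homotopy class of maps from a connected complex to $BU$ is determined by the conjugacy class of the induced homomorphism. On each finitely generated subgroup of $U$, the endomorphism $\sigma$ is conjugation by some $q_k$. Hence $s$ is a weak identity.

The elements $\gamma_n$ of Definition \ref{defn:groups} satisfy the relations of $U$, and so define a homomorphism $U\to G_\infty$. It sends $u_{0,k}$ to the element $u_k$ of Lemma \ref{lem:escape}, which shows that every $w_{0,k}$ is non-trivial. If $x_0=\sigma(u)$ with $u\in U_k$ and $k\geq1$, then $u=u_{0,k}=u_{0,k+1}$, which is thus impossible. So $s$ is not a homotopy equivalence.
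\end{ex}

\subsection{The obstruction attached to a weak identity}

\begin{defn}[equivariant and adapted homomorphisms]
Let $f$ be a based weak identity of a connected complex $K$. A homomorphism $\rho\colon U\to\pi_1K$ is \emph{equivariant} if $\rho\sigma=f_*\rho$. It is \emph{adapted} to $f$ if for each $g\in\pi_1K$ we have
\[f_*(g)=\rho(q_k)\,g\,\rho(q_k)^{-1}\]
for all sufficiently large $k$. Every adapted homomorphism is equivariant. In Example \ref{ex:universal}, the identity of $U$ is adapted to $s$.
\end{defn}

\begin{lem}\label{lem:extract}
Let $f$ be a based weak identity of a connected complex $K$, and let $F_1,F_2,\ldots$ be finite subcomplexes of $K$. Then there exist finite connected subcomplexes $\{*\}=K_0\subseteq K_1\subseteq\cdots$, with $F_n\subseteq K_n$, and an equivariant homomorphism $\rho\colon U\to\pi_1K$ such that
\[f_*(g)=\rho(q_n)\,g\,\rho(q_n)^{-1}\]
for all $n$ and all $g$ in the image of $\pi_1K_n$.
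\end{lem}
\begin{proof}
Write $i_n\colon K_n\to K$ for the inclusions and $H_n$ for the image of $\pi_1K_n$. We choose the $K_n$ recursively, together with 2-cells $\theta_n\colon i_n\To fi_n$. These exist because $f$ is a weak identity, and we take $\theta_0$ to be the identity. Once $\theta_{n+1}$ has been chosen, let $c_n\in J(i_n)$ be the track of the automorphism $\theta_n^{-1}\cdot\theta_{n+1}|_{K_n}$. We then choose $K_{n+2}$ large enough that $c_n\in H_{n+2}$.

By Lemma \ref{lem:jiang}(i), $c_n$ centralises $H_n$, which contains $c_m$ for all $m\leq n-2$. So $\rho(x_n)=c_n$ defines a homomorphism with $\rho(U_n)\subseteq H_n$. The track of $\theta_n$ is $c_0\cdots c_{n-1}=\rho(q_n)$, and the formula for $f_*$ follows from \eqref{eq:track}. Applying it to $g\in\rho(U_n)$ shows that $\rho$ is equivariant.
\end{proof}

\begin{thm}\label{thm:universal}
Let $f$ be a based weak identity of a connected CW complex $K$.
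\begin{enumerate}
\item The map $f$ fails to be a homotopy equivalence if and only if there is an equivariant homomorphism $\rho\colon U\to\pi_1K$ for which $\rho(x_0)$ is not in the image of $f_*$. Such a homomorphism kills none of the words $w_{0,k}$.
\item If $K$ is countable, then there is a homomorphism $\rho$ adapted to $f$. For any adapted $\rho$, the map $f$ is a homotopy equivalence if and only if for each $n$ the kernel of $\rho$ contains $w_{n,k}$ for some $k>n$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:reduction}, $f$ is a homotopy equivalence if and only if $f_*$ is surjective. By Observation \ref{obs:words}, if an equivariant homomorphism $\rho$ kills $w_{n,k}$, then $\rho(x_n)=f_*\rho(u_{n,k})$ lies in the image of $f_*$. This proves the ``if'' direction and the last sentence of (i).

For the remaining direction of (i), suppose that $g$ is not in the image of $f_*$. Apply Lemma \ref{lem:extract}, choosing $F_1$ to contain a loop that represents $g$. Then $g=\rho(x_0)^{-1}f_*(g)\rho(x_0)$, so $\rho(x_0)$ cannot lie in the image of $f_*$.

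If $K$ is countable, we may apply Lemma \ref{lem:extract} to a sequence of finite subcomplexes with union $K$. The resulting homomorphism is adapted to $f$.

Now let $\rho$ be any adapted homomorphism. If $f_*$ is surjective, then $\rho(x_n)=f_*(g)$ for some $g$. Hence $g=\rho(u_{n,k})$ for all large $k$, and so $\rho(w_{n,k})=1$ for all large $k$. Conversely, suppose that for each $n$ some $w_{n,k}$ lies in the kernel of $\rho$. Then the image of $f_*$ contains every $\rho(x_n)$, and therefore every $\rho(q_k)$. Any $g\in\pi_1K$ equals $\rho(q_k)^{-1}f_*(g)\rho(q_k)$ for large $k$, so $f_*$ is surjective.
\end{proof}

Thus the pair $(U,\sigma)$ plays the role for weak identities that Thompson's group plays for homotopy idempotents. It is realised by a weak identity that is not invertible, it maps equivariantly to the fundamental group of every other connected example, and for countable complexes the kernel of any adapted homomorphism decides invertibility.

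\end{document}
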